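\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ang}{\mathrm{ang}}

\begin{document}
\title{Reduction to classical mechanics and closed orbits on curved Snyder space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle in nonrelativistic Snyder-de Sitter space of any dimension.
We show that the whole motion generated by a spherically symmetric Hamiltonian, angles
included, follows from the classical one by a change of time and an explicit rotation,
with no need for improving terms. We construct the Darboux transformation behind this
change of time, conjectured by Iveti\'c, Meljanac and Mignemi, and show that it cannot be
single-valued on bound orbits. We then prove a Bertrand theorem: among ordinary and
improved central potentials, only the improved harmonic oscillator has closed orbits.
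We also characterize the Hamiltonians, symmetric or not, for which a change of time
alone is sufficient.
\end{abstract}

\section{Introduction}
The Snyder model \cite{Sn} describes noncommuting positions without breaking the Lorentz
symmetry. Its extension to constant curvature \cite{KS}, the Snyder-de Sitter (SdS) model,
depends on a curvature parameter $\alpha$ and a noncommutativity parameter $\beta$.
The nonrelativistic version was introduced and solved in simple cases in \cite{Mi}.

Its central force problem was studied by Iveti\'c, Meljanac and Mignemi \cite{IMM}. They
found that the radial equation becomes the classical one in an auxiliary time $\tau$.
They obtained the same property for the angles after adding an improving term to the
potential, and otherwise treated the orbits perturbatively. They also conjectured that
$\tau$ arises from a Darboux transformation of the model with time taken as a canonical
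variable, and left its construction open.

Darboux coordinates for the SdS brackets have been given in \cite{Mi,MS} and recently, in
a form regular in both parameters, in \cite{KL}. They do not involve time, and they change
the form of the Hamiltonian. For $\alpha=0$, the precession of oscillator and Kepler orbits
was computed in \cite{BCM,LSV}. Less is known about general potentials. In ordinary space
\cite{Be} and on the sphere \cite{Hi}, both the oscillator and the Kepler problem have
closed orbits. For $SU(2)$ noncommutativity, with a suitable kinetic energy, only the
Kepler problem does \cite{FSK}, and a Kepler problem with closed orbits exists also for
algebras of Yang type \cite{LM}. We know of no such classification for the SdS model, even
when $\alpha=0$.

In this paper we complete the reduction of \cite{IMM}. We extend it to all the variables
and to all spherically symmetric Hamiltonians, find the conjectured transformation, and
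determine when a change of time alone is sufficient. We then use the reduction to classify
the ordinary and improved potentials with closed orbits, for all $\alpha$, all $\beta\neq0$
and both signs of the deformation. Only the improved oscillator survives. In particular the
improved Kepler orbits precess, contrary to a statement in \cite{IMM}.

The paper is organized as follows. In sect.~2 we recall the model, and in sect.~3 we split
its phase space into two factors. Sect.~4 contains the reduction and sect.~5 the Darboux
transformation. In sect.~6 we derive necessary conditions for closed orbits, which are
solved in sect.~7. Sect.~8 deals with the Kepler problem, and sect.~9 with nonsymmetric
Hamiltonians and more general brackets.

\section{The model}
Let $N\ge2$, $J_{ij}=x_ip_j-x_jp_i$, $L^2=\frac12J_{ij}J_{ij}$ and $\rho=|x|$. The brackets are
\begin{gather}
\{x_i,x_j\}=s\beta^2J_{ij},\qquad\{p_i,p_j\}=s\alpha^2J_{ij},\nonumber\\
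\{x_i,p_j\}=\delta_{ij}+s(\alpha^2x_ix_j+\beta^2p_ip_j+2\alpha\beta\,p_ix_j),\label{alg}
\end{gather}
with $(\alpha,\beta)\ne(0,0)$. Here $s=1$ for SdS and $s=-1$ for the anti-Snyder-de Sitter
(aSdS) model. The phase space is the region where
\begin{equation}
\Delta=1+s(\alpha x+\beta p)^2>0 .
\end{equation}
We denote the canonical bracket by $\{\,,\}_0$, and call classical the motion that it
generates. The $J_{ij}$ generate the usual rotations with both brackets. All functions are
assumed smooth.

Two families of Hamiltonians will be of special interest,
\begin{equation}\label{fam}
H_{\rm I}=\frac{p^2+\mu L^2}{2m}+V(\rho),\qquad
H_{\rm II}=\frac{p^2+s\alpha^2L^2}{2m}+U(x^2+s\beta^2L^2).
\end{equation}
In the first, $\mu$ is any real constant. The values $\mu=s\alpha^2$ and $\mu=0$ give the
curved and flat kinetic terms of \cite{IMM}. The second contains the improved potentials
of that paper. The improved oscillator
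\begin{equation}\label{osc}
H_{\rm osc}=\frac{p^2+s\alpha^2L^2}{2m}+\frac{m\omega^2}{2}(x^2+s\beta^2L^2)
\end{equation}
belongs to both.

\section{Geometry}
As in \cite{Mi}, we start from a linear change of variables,
\begin{equation}
w=\alpha x+\beta p,\qquad y=\alpha'x+\beta'p,\qquad\alpha\beta'-\beta\alpha'=1 .
\end{equation}
It preserves the canonical bracket, and $J_{ij}=w_iy_j-w_jy_i$. Writing the last bracket
in (\ref{alg}) as $\delta_{ij}+s(w_iw_j-\alpha\beta J_{ij})$, one finds
\begin{equation}\label{wy}
\{w_i,w_j\}=0,\qquad\{w_i,y_j\}=\delta_{ij}+sw_iw_j,\qquad\{y_i,y_j\}=sJ_{ij}.
\end{equation}

For $w\ne0$, which is automatic if $L\neq0$, we define
\begin{equation}
r=|w|,\qquad\hat w=w/r,\qquad p_r=\hat w\cdot y .
\end{equation}
We call $r,p_r$ the radial variables. The angular variables $\hat w_i,J_{ij}$ parametrize
$T^*S^{N-1}$. Together they determine the point, since $y_i=p_r\hat w_i-J_{ij}\hat w_j/r$.

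From (\ref{wy}) follows $\{\hat w_i,y_j\}=(\delta_{ij}-\hat w_i\hat w_j)/r$, and hence
$\{\hat w_i,p_r\}=0$. The brackets among the $w_i$ vanish, and those with $J_{ij}$ are fixed
by rotational covariance. Thus all the brackets of the new variables are canonical except
$\{r,p_r\}=1+sr^2=\Delta$. In other words,
\begin{equation}\label{split}
\{f,g\}_0=\{f,g\}_\rad+\{f,g\}_\ang,\qquad
\{f,g\}=\Delta\{f,g\}_\rad+\{f,g\}_\ang ,
\end{equation}
where the two terms are the canonical brackets of the half-plane $(r,p_r)$ and of
$T^*S^{N-1}$. If $\vartheta$ is the Liouville form of $T^*S^{N-1}$, symplectic potentials
for the two structures are $p_r\,dr+\vartheta$ and $p_r\,dr/\Delta+\vartheta$.

Brackets like (\ref{wy}) are known in bi-Hamiltonian mechanics, where they are associated
with special conformal Killing tensors, here $\delta_{ij}+sw_iw_j$. Changes of time by the
determinant of the tensor, here $\Delta$, also appear in that context \cite{CS}. For
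$\beta=0$ they go back to Appell's central projection \cite{Ap}.

\section{Dynamics}
Let $H=h(r,p_r,A)$, where $A$ is any function of the angular variables. By (\ref{split}),
$A$ is conserved and
\begin{equation}\label{eom}
\dot f=\{f,H\}=\Delta\{f,H\}_0-(\Delta-1)\,h_A\,\{f,A\}_0 .
\end{equation}
The canonical flow $\Phi^A$ of $A$ does not move $r$, $p_r$ or $A$. It therefore commutes
with the canonical flow of $H$ and leaves $\Delta$ and $h_A$ invariant. Let $z=(x,p)$, and
let $Z(\tau)$ be the classical solution with the same Hamiltonian and initial data. One
then checks by differentiation that the solution of (\ref{eom}) is
\begin{equation}\label{gen}
z(t)=\Phi^A_{-\chi}\,Z(\tau),\qquad t=\int_0^\tau\frac{d\tau'}{\Delta},\qquad
\chi=\int_0^\tau\Big(1-\frac1\Delta\Big)h_A\,d\tau',
\end{equation}
where the integrands are evaluated on $Z(\tau')$.

A spherically symmetric Hamiltonian, i.e.\ a function of $x^2$, $x\cdot p$ and $p^2$, is of
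this type with $A=L$, whose flow rotates the plane of motion. Since $x=\beta'w-\beta y$,
$p=\alpha y-\alpha'w$ and $y^2=p_r^2+L^2/r^2$, one has $(\Delta-1)h_L=2L\Gamma$, with
\begin{equation}
\Gamma=s\left(\beta^2\frac{\partial H}{\partial(x^2)}
-\alpha\beta\frac{\partial H}{\partial(x\cdot p)}
+\alpha^2\frac{\partial H}{\partial(p^2)}\right).
\end{equation}
Eq.~(\ref{eom}) becomes
\begin{equation}\label{eom2}
\{f,H\}=\Delta\{f,H\}_0-\Gamma\{f,L^2\}_0,
\end{equation}
and holds also at $L=0$ by continuity. Since $\{x_i,L^2\}_0=-2J_{ij}x_j$, and likewise for
$p_i$, we conclude that \emph{for every spherically symmetric Hamiltonian the complete
solution is}
\begin{equation}\label{red}
z(t)=\exp\left(2J\int_0^\tau\frac{\Gamma}{\Delta}\,d\tau'\right)Z(\tau),\qquad
t=\int_0^\tau\frac{d\tau'}{\Delta},
\end{equation}
\emph{where the constant matrix $J$ acts on both position and momentum.}

In particular, $\rho$ and $p_\rho=x\cdot p/\rho$ obey the classical equations in the time
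$\tau$, with $L$ fixed at its value $l$. For the polar angle $\theta$ of $x$,
eq.~(\ref{eom2}) gives, in the two families,
\begin{equation}\label{theta}
\dot\theta_{\rm I}=\frac{\Delta\,l}{m\rho^2}+\frac{(\mu-s\alpha^2)l}{m}
-\frac{s\beta^2lV'}{\rho},\qquad\quad
\dot\theta_{\rm II}=\frac{\Delta\,l}{m\rho^2}.
\end{equation}
The equations of \cite{IMM} are special cases. For $H_{\rm osc}$ the orbits are the
classical ellipses, as was found there.

\section{The Darboux transformation}
Let $H=h(r,p_r,L)$ be spherically symmetric, with $L\ne0$. In the parametrized model one
adds the variables $t$ and $\cE$ and imposes the constraint $H=\cE$. The symplectic
potential is
\begin{equation}
\Theta_1=\frac{p_r\,dr}{\Delta}+\vartheta-\cE\,dt .
\end{equation}
Where $\partial h/\partial p_r\neq0$, we solve the constraint as $p_r=\bar p(r,\cE,L)$ and set
\begin{equation}\label{S}
S(r,\cE,L)=\int^r\frac{sr'^2}{1+sr'^2}\;\bar p(r',\cE,L)\,dr' .
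\end{equation}
We define new variables by
\begin{equation}\label{darb}
\tilde r=r,\qquad\tilde p_r=\bar p+\frac{p_r-\bar p}{\Delta},\qquad
\tau=t+\frac{\partial S}{\partial\cE},\qquad\chi=-\frac{\partial S}{\partial L}.
\end{equation}
The variable $\cE$ is unchanged, and the new angular variables are the old ones rotated
by $\chi$ in the plane of motion.

The rotation is the flow of $L$, which is homogeneous of degree one in the angular momenta.
It therefore gives $\tilde\vartheta=\vartheta+L\,d\chi$. Using $\tilde p_r=p_r/\Delta+S_r$,
we obtain
\begin{equation}
\tilde p_r\,d\tilde r+\tilde\vartheta-\cE\,d\tau=\Theta_1+d\,(S-\cE S_\cE-LS_L).
\end{equation}
Hence the new variables are canonical, and so are the Cartesian variables $Z$ built from
them as in sect.~3.

Moreover, $\tilde p_r=\bar p$ if and only if $p_r=\bar p$. The constraint $H(z)=\cE$ thus
becomes $H(Z)=\cE$, with the same function $H$, and on it $Z$ differs from $z$ only by the
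rotation. Along a trajectory $\dot r=\Delta h_{p_r}$, $\bar p_\cE=1/h_{p_r}$ and
$\bar p_L=-h_L/h_{p_r}$, so that
\begin{equation}
\dot\tau=\Delta,\qquad\dot\chi=(\Delta-1)h_L ,
\end{equation}
in agreement with (\ref{gen}). Therefore \emph{(\ref{darb}) is a Darboux transformation
that takes the parametrized SdS system into the classical one with the same Hamiltonian,
and its time is the auxiliary time.} This proves the conjecture of \cite{IMM}.

Near a turning point of $r$ one solves the constraint as $r=\bar r(p_r,\cE,L)$ instead.
With $g(r)=\int dr/\Delta$, one takes $\tilde S=\int[g(\bar r)-\bar r]\,dp_r$,
$\tilde p_r=p_r$ and $\tilde r=g(r)-\partial\tilde S/\partial p_r$, and defines $\tau,\chi$
as before with $\tilde S$ in place of $S$. The same calculation applies to the equivalent
potential $-g\,dp_r+\vartheta-\cE\,dt$. On the constraint surface the two maps agree, for
a suitable choice of integration constants.

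For example, take the free particle with $s=1$, $\mu=\alpha^2\ne0$ and $y=p/\alpha$. Put
$\lambda^2=2m\cE/\alpha^2$ and $G=r\bar p=\sqrt{(\lambda^2-L^2)r^2-L^2}$. Then
$S=G-\lambda\arctan(G/\lambda)$, and
\begin{equation}
\tau=t+\frac m{\alpha^2}\left(\frac{G}{\lambda^2-L^2}-\frac1\lambda\arctan\frac G\lambda\right),
\qquad\chi=\frac{LG}{\lambda^2-L^2}.
\end{equation}

\medskip
For bound orbits, $\tau$ does not return to its value when (\ref{darb}) is continued
around a radial period at fixed $t$. This cannot be avoided. Consider any map
$(z,t)\mapsto(Z,\tau)$ between the two constraint surfaces that preserves their two-forms,
and such that $Z$ is obtained from $z$ by a rotation through some angle $\chi(z,t)$ in the
plane of motion. Equality of the two-forms reads
\begin{equation}
\Big(1-\frac1\Delta\Big)dr\wedge dp_r=dL\wedge d\chi+d(\tau-t)\wedge dH .
\end{equation}
Fix $t$ and the angular variables, and integrate over the annulus between two nearby closed
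radial orbits. If $\tau$ is single-valued, the right side gives $\oint\tau\,dH=0$, because
$H$ is constant on each boundary curve. The left side does not vanish, because
$1-1/\Delta$ has a fixed sign. Thus \emph{no such transformation is single-valued on a
rotationally invariant neighborhood of a bound noncircular orbit.}

\section{Nearly circular orbits}
We now ask which of the Hamiltonians (\ref{fam}) have closed orbits when $\beta\ne0$. As is
customary for Bertrand's theorem, we expand around a circular orbit. In this section and
the next we set $m=1$ and absorb $s$ into $\alpha^2$, $\alpha\beta$ and $\beta^2$. Their
signs will play no role.

At fixed $l>0$ the energy is $E=p_\rho^2/2+W(\rho)$. With $\partial=\rho\,\partial/\partial\rho$
at fixed $l$, one has $\partial W=(\Lambda-l^2)/\rho^2$, where
\begin{equation}
\Lambda_{\rm I}=\rho^3V'(\rho),\qquad\Lambda_{\rm II}=2\rho^4U'(q),\qquad q=\rho^2+\beta^2l^2 .
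\end{equation}
Circular orbits have $\Lambda=l^2$. We define
\begin{equation}
X=\rho^2,\qquad Y=l^2/\rho^2,\qquad k=\partial\ln\Lambda,\qquad\nu=\partial\ln k,
\end{equation}
and call a circular orbit stable if $k>0$. Such an orbit belongs to a smooth family of
circular orbits parametrized by $l$.

Let $T$ be the radial period of a nearby orbit in the time $t$, and $\Theta$ the angle swept
by $x$ in that period. The orbit is closed if and only if $\Theta/2\pi$ is rational. We
assume that all orbits near one stable circular orbit are closed. By continuity, $\Theta$
is then a constant rational multiple of $2\pi$.

Let $\eta=\ln(\rho/\rho_0)$, where $\rho_0$ is the radius of the circular orbit with the
given $l$. Differentiating $\partial W$, one obtains at $\eta=0$
\begin{gather}
W_2\equiv\partial^2W=kY,\qquad P\equiv\partial^3W/W_2=k-4+\nu,\nonumber\\
Q\equiv\partial^4W/W_2=k^2+3k\nu+\nu^2+\partial\nu-6k-6\nu+12 .
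\end{gather}
With respect to the parameter $\int d\eta/p_\rho$, the pair $(\eta,p_\rho)$ is an anharmonic
oscillator with potential $W$. Let $\delta$ be its energy above the minimum. To first order
in $\delta$, its period is $2\pi W_2^{-1/2}(1+B\delta/24W_2)$ \cite{LL}, where
\begin{equation}
B=5P^2-3Q=2k^2+k\nu+2\nu^2-3\partial\nu-22k-22\nu+44 .
\end{equation}
To the same order, $\langle\eta\rangle=-P\delta/2W_2$, $\langle\eta^2\rangle=\delta/W_2$ and
$\langle p_\rho^2\rangle=\delta$, while terms odd in $p_\rho$ average to zero. So if the part
of a function $F$ even in $p_\rho$ is $1+F_1\eta+\frac12F_2\eta^2+F_3p_\rho^2+\dots$, then
\begin{equation}\label{avg}
\oint\frac{F\,d\eta}{p_\rho}=\frac{2\pi}{\sqrt{W_2}}
\left[1+\frac{\delta}{24W_2}\big(B+12F_2-12PF_1+24W_2F_3\big)+O(\delta^2)\right].
\end{equation}

\medskip
For $H_{\rm II}$, eq.~(\ref{theta}) gives $\Theta=\oint l\,d\tau/\rho^2$, which corresponds
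to $F=e^{-\eta}$. Writing $\Theta=2\pi/\gamma$, with $\gamma$ rational, we get two conditions
on each circular orbit,
\begin{equation}\label{condII}
k=\gamma^2,\qquad2(k-1)(k-4)+(k-10)\nu+2\nu^2-3\partial\nu=0 .
\end{equation}

\medskip
For $H_{\rm I}$, the function $\Lambda$ does not depend on $l$. The circular orbits can then
be parametrized by $\rho$, and $\partial$ acts on $k$ and $\nu$ as the derivative $D$ along
the family,
\begin{equation}\label{D}
DX=2X,\qquad DY=(k-2)Y .
\end{equation}
From here on $\Delta=1+\alpha^2X+\beta^2Y$ denotes the value on the circular orbit, and we put
\begin{equation}
M=1+\mu X,\qquad a=\frac{\alpha^2X}{\Delta},\qquad u=\frac{\beta^2Y}{\Delta},\qquad
b=\frac{\mu X}{M}.
\end{equation}
On a circular orbit $\dot\theta=lM/X$, and the limiting radial period is
$T=2\pi X/(l\Delta\sqrt k)$. Hence $\Theta=2\pi M/(\Delta\sqrt k)$. This constant is not zero,
since $M$ does not vanish identically. Writing again $\Theta=2\pi/\gamma$, the first
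condition is
\begin{equation}\label{condI}
k=\gamma^2M^2/\Delta^2 .
\end{equation}

To obtain the second, let $I(E,l)$ be the area enclosed by the radial orbit, measured with
$dr\,dp_r/\Delta(r)$. Then $\partial I/\partial E=T$ and $-\partial I/\partial l=\oint h_L\,dt$.
By (\ref{split}), the last integral is the angle swept by $w$. It equals $\Theta$, because
$x\wedge w=\beta J\neq0$ prevents $x$ and $w$ from ever being parallel. Since $\Theta$ is
constant, $\partial T/\partial l=0$, and $T$ depends only on $E$. Its derivative at fixed
$l$ must therefore equal its derivative along the circular orbits.

Along the circular orbits, $DE=\dot\theta\,Dl=W_2M/2$ and $|T|=2\pi X/|\gamma lM|$, so that
\begin{equation}\label{along}
W_2\,\frac{d\ln T}{dE}=(4-k-4b)(1-b).
\end{equation}
At fixed $l$, the period $T=\oint d\tau/\Delta(\rho,p_\rho)$ is proportional to (\ref{avg}), with
\[
F=e^\eta\left[1+a(e^{2\eta}-1)+u(e^{-2\eta}-1)+\frac{2\alpha\beta\rho_0e^\eta p_\rho}{\Delta}
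+\frac{u\,p_\rho^2}{Y}\right]^{-1}.
\]
Expanding,
\begin{equation}
F_1=1-2(a-u),\qquad F_2=1-8a+8(a-u)^2,\qquad F_3=(4a-1)u/Y .
\end{equation}
Comparison with (\ref{along}) gives the second condition, $R=0$, where
\begin{align}
R={}&2(k-1)(k-4)+(k-34)\nu+2\nu^2-3D\nu+24(a-u)(k-4+\nu)\nonumber\\
&+96(a-u)^2-96a+24ku(4a-1)+24b(8-k-4b).\label{R}
\end{align}
As a check, for $\beta=0$ and $\mu=\alpha^2$ one has $u=\nu=0$ and $b=a$. Then
$R=2(k-1)(k-4)$, which gives the Kepler and oscillator potentials on the sphere \cite{Hi}.
For $H_{\rm osc}$ one has $k=4$ and $b=a+u$, and again $R=0$.

\section{Closed orbits}
We first solve the conditions for $H_{\rm I}$. By (\ref{D}) and (\ref{condI}), $R$ is a
rational function of $X$ and $Y$. It is not identically zero. In fact, at a generic point
of the line $\Delta=0$ one has $\nu\simeq-2ku$ and $D\nu\simeq\frac32\nu^2$, so that
$R\simeq-10k^2u^2$ has a pole of order six.

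The function $Y(X)$ is analytic, since it solves (\ref{D}), and it satisfies $R(X,Y)=0$. It is
therefore algebraic, and (\ref{D}), (\ref{condI}) and $R=0$ hold on its whole compact
Riemann surface.

Suppose that $k$ is not constant. Then it has a pole on this surface. From
\begin{equation}\label{kY}
k=2+2\,\frac{d\ln Y}{d\ln X}
\end{equation}
and the Puiseux expansion of $Y$, we see that $k$ is finite over $X=0$ and $X=\infty$. The
pole thus lies over some finite $X_0\neq0$. There $M$ is finite, so $\Delta\to0$ by
(\ref{condI}). Since $\beta\ne0$, $Y$ tends to a finite limit $Y_0$.

Let $\xi=X/X_0-1$ and $k\sim\xi^{-j}$, where $\sim$ denotes equality of orders and $\simeq$
equality of leading terms. As $D=2(1+\xi)\,d/d\xi$, we have
\begin{equation}
\nu\simeq-2j/\xi,\qquad D\nu\simeq4j/\xi^2 .
\end{equation}
There are three possibilities.

(i) $Y_0\neq0$. By (\ref{kY}), $0<j<1$ and $Y-Y_0\sim\xi^{1-j}$, whence
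$\Delta\sim\xi^{1-j}$. If $M$ vanished at $X_0$, (\ref{condI}) would give $k\to0$. So
$M(X_0)\ne0$, and (\ref{condI}) gives $j=2(1-j)$, i.e.\ $j=2/3$. Then $a,u=O(\xi^{-1/3})$,
$b=O(1)$, and
\[
R\simeq2\nu^2-3D\nu\simeq-\frac{40}{9\xi^2}.
\]

(ii) $Y_0=0$ and $M(X_0)\neq0$. Now $\alpha^2X_0=-1$ and $\Delta=\beta^2Y-\xi$. If
$Y\sim\xi^n$, eq.~(\ref{kY}) gives $k\simeq2n/\xi$, so $j=1$. By (\ref{condI}),
$\Delta\sim\xi^{1/2}$, and hence $n=1/2$. Then $a=O(\xi^{-1/2})$, $u,b=O(1)$, and
\[
R\simeq2k^2+k\nu+2\nu^2-3D\nu\simeq-\frac4{\xi^2}.
\]

(iii) $Y_0=0$ and $M(X_0)=0$. Again $\Delta=\beta^2Y-\xi$ and $j=1$, but $M=-\xi$. By
(\ref{condI}), $\Delta\sim\xi^{3/2}$. It follows that $\beta^2Y\simeq\xi$, $k\simeq2/\xi$,
$a\simeq-1/\Delta$, $u\simeq\xi/\Delta$ and $b\simeq1/\xi$. Two terms of (\ref{R}) are of order
$\xi^{-3}$ and all the others are $O(\xi^{-5/2})$, so
\[
R\simeq96a^2+96kua\simeq-\frac{96}{\Delta^2}.
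\]

In each case $R\ne0$, a contradiction. Hence $k$ is constant. Then $Y\propto X^{(k-2)/2}$ and
$M=c\Delta$, with $c^2=k/\gamma^2$. The last relation reads
\begin{equation}
c\beta^2Y=1-c+(\mu-c\alpha^2)X,
\end{equation}
and requires either $k=2$, or $k=4$ and $c=1$.

If $k=2$, then $Y$ is constant and $c\beta^2Y=1-c$. Letting $X\to0$ in (\ref{R}), we have
$a,b\to0$ and $u\to1-c$, so $96(1-c)^2=4$. Then $c^2=25/24\pm1/\sqrt6$ is irrational, whereas
$c^2=2/\gamma^2$ is rational. This case is excluded.

If $k=4$ and $c=1$, then $Y=\omega^2X$ for some $\omega>0$. This means $V'=\omega^2\rho$ and
$\mu=\alpha^2+\beta^2\omega^2$, which is the Hamiltonian (\ref{osc}).

\medskip
We now turn to $H_{\rm II}$, for which $k$ is constant along the circular orbits by
(\ref{condII}). With $\phi(q)=U''/U'$, the derivatives at fixed $l$ are
\begin{gather}
k=4+2X\phi,\qquad\partial k=2(k-4)+4X^2\phi',\nonumber\\
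\partial^2k=4(k-4)+24X^2\phi'+8X^3\phi''.\label{dk}
\end{gather}
Let $\epsilon=\beta^2Y$, and let $D=k\,d/d\ln l^2$ be the derivative along the family.
Differentiating $l^2=2X^2U'(q)$ and $q=X+\beta^2l^2$, we find
\begin{equation}
D\ln X=2-(k-4)\epsilon,\quad Dq=2X(1+2\epsilon),\quad D\epsilon=\epsilon\,[k-2+(k-4)\epsilon].
\end{equation}
At $\epsilon=-1/2$ one has $D\epsilon=-k/4\neq0$, so we can work on an interval where
$1+2\epsilon\ne0$. In terms of $\zeta=\epsilon/(1+2\epsilon)\neq0$,
\begin{equation}\label{zeta}
X\frac d{dq}=\frac{1-2\zeta}{2}D,\qquad(1-2\zeta)D\ln X=2-k\zeta,\qquad
D\zeta=\zeta\,[k(1-\zeta)-2].
\end{equation}
Applying these rules twice to $\phi=(k-4)/2X$ gives
\[
4X^2\phi'=-(k-4)(2-k\zeta),\qquad
8X^3\phi''=(k-4)\big[2(2-k\zeta)^2+k(1-2\zeta)D\zeta\big].
\]
From (\ref{dk}) we then obtain
\begin{equation}
\nu=(k-4)\zeta,\qquad\partial\nu=(k-4)\zeta\,\big[(k-4)(1-2\zeta)+2k\zeta^2\big],
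\end{equation}
and the second condition in (\ref{condII}) becomes
\begin{equation}\label{cubic}
(k-4)\big[(k-1)(1-\zeta)+4(k-4)\zeta^2-3k\zeta^3\big]=0 .
\end{equation}

If $k\neq4$, then $\zeta$ is a root of a fixed cubic and hence constant. By (\ref{zeta}),
$\zeta=1-2/k$. The square bracket in (\ref{cubic}) then equals $(k-4)(k^2-8k+10)/k^2$, so
$k=4\pm\sqrt6$. This is impossible, since $k=\gamma^2$ is rational. Therefore $k=4$ and
$U''=0$, which gives again (\ref{osc}).

\medskip
We have proved the following Bertrand theorem. \emph{Let $\beta\neq0$, and let $\alpha$, $\mu$
and $s=\pm1$ be arbitrary. If all the orbits of $H_{\rm I}$ or $H_{\rm II}$ near a stable
circular orbit are closed, then on an interval of values of $\rho$, respectively $q$, the
Hamiltonian is the improved oscillator (\ref{osc}), up to a constant. Conversely, the bound
orbits of (\ref{osc}) are closed.}

For $H_{\rm I}$ this requires $\mu=s(\alpha^2+\beta^2m^2\omega^2)$. In particular, \emph{with
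the curved or the flat kinetic term, no potential $V(\rho)$ has this property.}

For $s=1$ the proof applies to a full neighborhood of the given orbit, since $1+2\epsilon>0$.
If all bound orbits are closed, the interval is then the whole half-line. Otherwise there
would be, by continuity, a stable circular orbit at one of its end points, and the argument
would extend it further.

\section{The Kepler problem}
We set $s=1$ and restore $m$. For $V=-\kappa/\rho$ and $\mu=\alpha^2$, the classical orbit is
\[
\rho=\frac{l^2}{m\kappa(1+e\cos\theta_0)},\qquad p_\rho=\frac{m\kappa e}{l}\sin\theta_0,\qquad
d\tau=\frac{m\rho^2}{l}\,d\theta_0 ,
\]
with eccentricity $e<1$. From (\ref{theta}), the exact perihelion shift is
\begin{equation}\label{shift}
\Theta-2\pi=-\beta^2m\kappa\int_0^{2\pi}\frac{d\theta_0}
{\rho\,\big[1+(\alpha\rho+\beta p_\rho)^2+\beta^2l^2/\rho^2\big]}.
\end{equation}
It is negative for every bound orbit. At lowest order it gives the known value
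$-2\pi\beta^2m^2\kappa^2/l^2$ \cite{IMM}.

For the improved potential $U=-\kappa/\sqrt q$, it is stated in sect.~7 of \cite{IMM} that the
orbits keep their Newtonian shape. The reduction does hold, but the classical problem to
which it leads has the potential $-\kappa/\sqrt{\rho^2+\beta^2l^2}$, whose orbits are not conics.
Indeed, (\ref{dk}) gives $k=4-3/(1+\epsilon)$, and for nearly circular orbits
\begin{equation}
\Theta=2\pi\sqrt{\frac{1+\epsilon}{1+4\epsilon}},\qquad\epsilon=\frac{\beta^2l^2}{\rho^2}.
\end{equation}
At lowest order the shift is $-3\pi\beta^2m^2\kappa^2/l^2$. The improving term thus increases
the precession by one half.

\section{Generalizations}
Eq.~(\ref{gen}) does not require spherical symmetry. One may ask for which Hamiltonians a
change of time alone leads to a classical system, possibly with a different Hamiltonian $K$.
This means
\begin{equation}\label{pure}
\{\,\cdot\,,H\}=c\,\Delta\,\{\,\cdot\,,K\}_0
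\end{equation}
for some nonvanishing function $c$. We work near a point with $w\neq0$ where the radial and
angular parts $d_rH$ and $d_aH$ of $dH$ are both nonzero. By (\ref{split}), eq.~(\ref{pure})
is equivalent to
\begin{equation}\label{two}
d_rH=c\,d_rK,\qquad d_aH=c\,\Delta\,d_aK .
\end{equation}
Since $\Delta\neq1$, the differentials $dH$ and $dK$ are independent.

Using $K$ as one of the radial coordinates, the first equation says that $H$ is a function
$\varphi$ of $K$ and the angular variables, with $\varphi_K=c$. Similarly, the second says that
$H=\psi(K,r,p_r)$, with $\psi_K=c\Delta$. At fixed $K$ we have $d_a\varphi=(1-1/\Delta)d_aH\neq0$
and $d_r\psi=(1-\Delta)d_rH\ne0$. A common level set of $H$ and $K$ is therefore locally the
product of a radial curve and an angular hypersurface. On it, $c=\varphi_K$ does not depend on
the radial factor, and $c=\psi_K/\Delta$ does not depend on the angular one. Hence $c=c(H,K)$.

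Choose now a local solution $A(H,K)$ of $A_K=-cA_H$, with $A_H\ne0$. By (\ref{two}),
\begin{equation}
dA=A_H\,(dH-c\,dK)=A_H\Big(1-\frac1\Delta\Big)d_aH .
\end{equation}
Thus $A$ depends only on the angular variables, and $H=h(r,p_r,A)$. Moreover
$(1-1/\Delta)h_A=1/A_H$, and since $A_K\neq0$ this can be written as
\begin{equation}\label{crit}
\Big(1-\frac1\Delta\Big)h_A=g(H,A)
\end{equation}
for some function $g$. Conversely, if (\ref{crit}) holds, take a solution $K(H,A)$ of
$K_A=-gK_H$ with $K_H\ne0$. Then (\ref{eom}) gives (\ref{pure}), with $c=1/K_H$.

So \emph{a change of time reduces the motion locally to a classical one if and only if
$H=h(r,p_r,A)$ and (\ref{crit}) holds. In that case the new time equals $\tau$, up to a factor
that is constant on each trajectory.} For instance, for any function $v$ on the sphere,
(\ref{pure}) holds with $c=1$ for
\begin{equation}
H=H_{\rm osc}+\Big(\frac1{w^2}+s\Big)v(\hat w),\qquad
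K=\frac{p^2}{2m}+\frac{m\omega^2x^2}{2}+\frac{v(\hat w)}{w^2}.
\end{equation}
These systems have in general no rotational symmetry.

\medskip
The reduction (\ref{red}) also extends to other algebras. Consider, on $L\ne0$, any
nondegenerate Poisson bracket for which $J_{ij}=x_ip_j-x_jp_i$ generate the usual rotations.
The brackets of the invariants $x^2$, $x\cdot p$ and $p^2$ are invariant, by the Jacobi identity.
They form an antisymmetric $3\times3$ matrix that annihilates the nonzero gradient of
$L^2=x^2p^2-(x\cdot p)^2$. This matrix is then a multiple $\Delta$ of the canonical one.

For an invariant $H$, the vector field $\{\,\cdot\,,H\}-\Delta\{\,\cdot\,,H\}_0$ thus annihilates
the invariants and the $J_{ij}$. Their common level sets are the circles generated by $L$, so
(\ref{eom2}) holds with some invariant function $\Gamma$. If $\Delta$ vanished at a point, the
three independent differentials of the invariants would be mapped into a line, contrary to
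nondegeneracy. Hence (\ref{red}) holds for all these brackets.

\section{Conclusions}
In the SdS model, every spherically symmetric motion is a classical motion described with
another clock and in a rotating frame. Both the clock and the frame come from the single
generating function (\ref{S}), which gives the Darboux transformation conjectured in
\cite{IMM}. The transformation is necessarily multivalued on bound orbits. Under the
conditions of sect.~9, the auxiliary time is the only one that can give a reduction to
classical mechanics, and criterion (\ref{crit}) tells when it is sufficient.

The reduction does not preserve the closure of the orbits. For $\beta\ne0$, of the two Bertrand
potentials only the oscillator retains this property, and only with the improving term. No new
potential takes the place of the Newtonian one. This is the opposite of what happens for
$SU(2)$ noncommutativity \cite{FSK}.

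The classification concerns the families (\ref{fam}), which include the nonrelativistic
Hamiltonians studied in \cite{IMM}. We have not treated other kinetic energies, or potentials
with a more general dependence on $L$, for which further systems with closed orbits can exist.

\end{document}
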